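\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Counting Functions Down to the Level Spacing]{Convergence of Eigenvalue Counting Functions Down to the Level Spacing and Applications to the Anderson Model}
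\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smallest energy scale on which the eigenvalue counting functions, and hence the spectral shift functions, of the finite-volume Anderson model on $\Z^d$ follow their infinite volume limits. Let $\nu$ be the density of states measure. We show that the number of eigenvalues of a cube $\La$ in an interval $I$ differs from $|\La|\nu(I)$ by more than $\delta|I||\La|$ with probability at most $2e^{-\gamma(\delta)|I||\La|}$. This holds in every dimension, at every energy and at every disorder strength, for a class of single-site densities that includes the uniform and Gaussian ones. No localization is assumed, and both the scale and the order of the exponent are optimal.

The proof trades an imaginary shift of the energy for a sparse local change of the law of the potential. For potentials with a Cauchy component this exchange is exact, and we deduce that absolutely continuous spectrum forces mesoscopic eigenvalue fluctuations of smaller than Poissonian order.
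\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper asks how finely a finite-volume eigenvalue counting function reproduces its infinite volume limit. We answer the question for the Anderson model in $\ell^2(\Z^d)$, $d\in\N$,
\begin{equation} \label{1.1}
(H\psi)(x)=\sum_{|x'-x|_1=1}\psi(x')+\omega_x\psi(x),\quad x\in\Z^d,
\end{equation}
with independent, identically distributed $\omega_x$. We write $H_\La$ for the compression of $H$ to a finite set $\La$, $N_\La(I)$ for the number of its eigenvalues in $I$, and $\nu(\cdot)=\E[(e_0,\chi_{\cdot}(H)e_0)]$ for the density of states measure.

We first recall what is known. For a fixed, spatially decaying perturbation, finite-volume spectral shift functions are integer-valued and may be unbounded at a fixed energy (Kirsch \cite{Ki87}), so they converge only after averaging in the energy. Extending earlier results on vague convergence, Gesztesy and Nichols \cite{GN12} used perturbation determinants to prove that
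\begin{equation} \label{1.2}
\lim_{j\to\infty}\int_\R\frac{\xi(\lambda;H_j,H_{0,j})\,d\lambda}{\lambda^2+1}\,f(\lambda)
=\int_\R\frac{\xi(\lambda;H,H_0)\,d\lambda}{\lambda^2+1}\,f(\lambda),\quad f\in C_b(\R),
\end{equation}
for a large class of pairs $(H_j,H_{0,j})$ approximating $(H,H_0)$. For extended random potentials one divides by the volume, and the limit is the spectral shift density, a difference of integrated densities of states \cite{KS00}. In these results the test function is fixed. If it is allowed to concentrate as the volume grows, the question becomes: for which intervals $I$ is
\begin{equation} \label{1.3}
N_\La(I)=|\La|\,\nu(I)+o(|I||\La|)\,?
\end{equation}
As $N_\La(I)$ is an integer, $|I||\La|\to\infty$ is necessary wherever the density of states is positive. For Wigner matrices, statements of this type on nearly optimal scales are the local laws of Erd\H{o}s, Schlein, and Yau \cite{ESY09}.

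For \eqref{1.1} on a cube of side $L$, rank estimates and concentration inequalities give \eqref{1.3} when $|I|\gg L^{-1}+L^{-d/2}$; see \cite{KSSV26} for recent quantitative bounds. This is far above the mean level spacing $L^{-d}$. On all scales one has the upper bounds of Wegner \cite{We81}, Minami \cite{Mi96}, and Combes, Germinet, and Klein \cite{CGK09}, and a lower bound on the density of states \cite{We81}, \cite{HM08}. These do not give \eqref{1.3}.

Much more is known in the region of localization, where a large cube splits into nearly independent pieces. There one has Poisson statistics \cite{Mi96}, large deviation bounds for $N_\La(I)$ in small intervals (Germinet and Klopp \cite{GK14}), and a mesoscopic central limit theorem (Grinshpon \cite{Gr23}). At weak disorder, resolvent estimates are available down to a scale given by a power of the coupling constant \cite{BDH25}. To our knowledge, \eqref{1.3} was not known near the level spacing without localization. This is a real restriction, since for $d\geq3$ and weak uniform disorder the operator \eqref{1.1} has absolutely continuous spectrum \cite{OA26}.

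Our principal result, Theorem \ref{t3.6}, removes it. For the single-site densities in Hypothesis \ref{h2.1}, every $E_0$, and every $\delta>0$, there is a $\gamma>0$ such that
\begin{equation} \label{1.4}
\PP\big(|N_\La(I)-|\La|\,\nu(I)|>\delta|I||\La|\big)\leq 2e^{-\gamma|I||\La|}
\end{equation}
for all cubes of side at least $1/\gamma$ and \emph{all} intervals $I\subseteq[-E_0,E_0]$. Hence \eqref{1.3} holds in probability as soon as $|I||\La|\to\infty$. Almost surely, it holds simultaneously for all $I$ with $|I|\gg\ln(|\La|)/|\La|$.

The starting point of the proof is Lloyd's observation \cite{Ll69} that Cauchy noise in the potential acts on the resolvent as an imaginary shift of the energy. A compactly supported or Gaussian law contains no such noise. We show that a real change of the law on one large block imitates the shift nonetheless, up to an exponentially small error. We then move the spectral parameter away from the real axis while inserting such blocks at random. Moving the spectral parameter together with the law of the matrix is the method of characteristics of random matrix theory (cf.\ \cite{SW19}). A simultaneous shift of all potentials in a block occurs in Wegner's lower bound \cite{We81}, \cite{HM08}.

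Section \ref{s2} contains the facts on finite-rank perturbations that we need. Section \ref{s3} is devoted to \eqref{1.4}. In Section \ref{s4} we derive almost sure statements and a bound on spectral gaps. There we also show, for potentials with a Cauchy component, that absolutely continuous spectrum forces sub-Poissonian fluctuations.

We close with notation. The standard basis vectors are $e_x$, and $x\sim x'$ means $|x-x'|_1=1$. The open upper half-plane is $\C_+$, the Poisson kernel is $P_\eta(v)=\eta/[\pi(v^2+\eta^2)]$, and $\TV(g)$ is the total variation of $g$. We put $\partial_y=\partial/\partial\omega_y$, $n=|\La|$, and, for $z\in\C_+$,
\[
G=G(z)=(H_\La-z)^{-1},\quad G_{xy}=(e_x,Ge_y),\quad m_\La(z)=\frac1n\tr G(z),\quad m(z)=\int_\R\frac{d\nu(\lambda)}{\lambda-z}.
\]
For bounded complex random variables, $\cK(X)=\ln\E[e^{\Re X}]$ and $\Var X=\E[|X-\E X|^2]$.

\section{Basic Facts on Counting Functions and Finite-Rank Perturbations} \label{s2}

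Our standing assumptions are as follows.

\begin{hypothesis} \label{h2.1}
$(i)$ The $\omega_x$, $x\in\Z^d$, are independent with a common density $\rho$, and
\[
\TV(\rho)<\infty,\qquad A=\sup_{v\in\R}\,(1+v^2)\rho(v)<\infty.
\]
$(ii)$ The set $\La\subset\Z^d$ is finite, and each of its points has a neighbor in $\La$.
\end{hypothesis}

Part $(i)$ is preserved when the potential is multiplied by a nonzero constant, so the disorder strength is arbitrary. We fix $E_0\geq2$. Positive constants $c,C$ depend only on $d$, $\rho$, and $E_0$. The symbol $\ve(t)$, $0<t\leq1$, denotes a function of the form
\begin{equation} \label{2.1}
\ve(t)=C\exp\big(-c[\ln(1/t)]^{1/d}\big),
\end{equation}
with constants that may change from one occurrence to the next. With this convention, $\int_0^t\ve(s)\,ds/s\leq\ve(t)$ and $t\ln(2/t)\leq\ve(t)$.

For $B\subseteq\La$ we write $\rho_B=\prod_{x\in B}\rho(\omega_x)$. By $\langle\cdot\rangle_B$ we denote integration in $\omega_B=(\omega_x)_{x\in B}$ against $\rho_B$, with the other variables held fixed.

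The following facts are standard (see \cite{AW15}). One has $G_{xy}=G_{yx}$ and
\begin{equation} \label{2.2}
\sum_{x\in\La}|G_{xy}|^2=\frac{\Im G_{yy}}{\Im z},\qquad \partial_yG_{xx}=-G_{xy}^2,\qquad \partial_zG=-\sum_{y\in\La}\partial_yG.
\end{equation}
By the Schur complement formula,
\begin{equation} \label{2.3}
G_{xx}=\frac1{\omega_x-\Sigma_x(z)},\qquad \tr G=\tr(H_{\La\setminus\{x\}}-z)^{-1}+\frac{\Sigma_x'(z)}{\omega_x-\Sigma_x(z)},
\end{equation}
where $\Sigma_x$ is a Herglotz function independent of $\omega_x$. This yields the spectral averaging formulas
\begin{equation} \label{2.4}
\int_\R\Im G_{xx}\,d\omega_x=\pi,\qquad \int_\R(e_x,g(H_\La)e_x)\,d\omega_x=\int_\R g(\lambda)\,d\lambda\quad(g\geq0),
\end{equation}
and $\nu(I)\leq A|I|$. If $H_\La$ and $H_\La'$ differ at $k$ sites, their spectral shift function is bounded by $k$. Indeed, interlacing of eigenvalues gives
\begin{equation} \label{2.5}
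|\tr g(H_\La)-\tr g(H_\La')|\leq k\TV(g).
\end{equation}
Decoupling a cube $\La$ of side $L$ from its complement is a perturbation of rank $O(L^{d-1})$, so
\begin{equation} \label{2.6}
|\E[m_\La(z)]-m(z)|\leq C/(L\Im z).
\end{equation}

Suppose $X$ is a function of $n$ independent variables which changes by at most $b$ when one variable is changed. Then \cite[Theorems 3.1 and 6.2]{BLM13}
\begin{equation} \label{2.7}
\Var X\leq nb^2/2,\qquad \cK(X-\E X)\leq nb^2/8.
\end{equation}
By H\"older's inequality $\cK$ is convex, and $\cK(0)=0$. Hence
\begin{equation} \label{2.8}
\cK\Big(\int X_s\,w(s)\,ds\Big)\leq\int\cK(X_s)\,w(s)\,ds\quad\text{if } w\geq0,\ \int w\leq1.
\end{equation}

The first lemma is an exponential form of Wegner's estimate; it does not require independence.

\begin{lemma} \label{l2.2}
Suppose that the conditional density of each $\omega_x$, given the other variables, is at most $A'$. If $g\geq0$ is integrable and $\TV(g)\leq4$, then
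\[
\cK(\tr g(H_\La))\leq e^4A'n\int_\R g(\lambda)\,d\lambda.
\]
\end{lemma}
\begin{proof}
Let $\phi(t)=\E[e^{t\tr g(H_\La)}]$, $0\leq t\leq1$. Then
\[
\phi'(t)=\sum_x\E\big[(e_x,g(H_\La)e_x)\,e^{t\tr g(H_\La)}\big].
\]
By \eqref{2.5}, the exponential is at most $e^4$ times its infimum over $\omega_x$. Thus \eqref{2.4} gives $\phi'\leq e^4A'n(\int g)\phi$.
\end{proof}

Next we show that a rare set of values of $\omega_y$ carries little spectral weight at $y$.

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.1}. Let $B$ contain all sites of $\La$ within distance $2$ of $y\in\La$, and let $z\in\C_+$, $|z|\leq E_0+3$. Then for measurable $f\geq0$,
\[
\langle f(\omega_y)\Im G_{yy}\rangle_B\leq C\,\E[f(\omega_y)].
\]
\end{lemma}
\begin{proof}
Choose $y'\in\La$ with $y'\sim y$. Applying $G$ to $(H_\La-z)e_{y'}$ gives
\[
Ge_y=e_{y'}-(\omega_{y'}-z)Ge_{y'}-\sum_{v\sim y',\,v\neq y}Ge_v,
\]
where $v\in\La$. By \eqref{2.2},
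\[
\Im G_{yy}\leq(2d+1)\Big[\Im z+|\omega_{y'}-z|^2\Im G_{y'y'}+\sum_{v\sim y',\,v\neq y}\Im G_{vv}\Big].
\]
Integrate the second term in $\omega_{y'}$ and the remaining Green's functions in the respective $\omega_v$, using \eqref{2.4} and $A<\infty$. The variable $\omega_y$ is not involved in these integrations.
\end{proof}

Finally, we extract from $\rho$ a smooth part that can be translated.

\begin{lemma} \label{l2.4}
For $0<\kappa\leq1$ there is a smooth $\rho_\kappa\geq0$ such that $\int(\rho-\rho_\kappa)\leq C\kappa$ and, for $v\in\R$ and $|\tau|\leq\kappa$,
\begin{equation} \label{2.9}
\rho_\kappa(v+\tau)\leq\rho(v),\qquad |\rho_\kappa^{(j)}(v+\tau)|\leq C\kappa^{-j}\rho(v),\quad j=1,2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\underline\rho(v)=\inf_{|v'-v|\leq2\kappa}\rho(v')$. Convolve $\underline\rho$ with a standard mollifier supported in $[-\kappa,\kappa]$. Since $\underline\rho(v')\leq\rho(v)$ for $|v'-v|\leq2\kappa$, one obtains \eqref{2.9}. Moreover, $\rho(v)-\underline\rho(v)$ is at most the variation of $\rho$ on $[v-2\kappa,v+2\kappa]$. Hence $\int(\rho-\rho_\kappa)=\int(\rho-\underline\rho)\leq4\kappa\TV(\rho)$.
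\end{proof}

\section{A Local Approach to Convergence on Small Energy Scales} \label{s3}

In this section we prove \eqref{1.4}. Hypothesis \ref{h2.1} is assumed throughout. For $\ell\in4\N$, $\ell\geq12$, and $y\in\La$, we abbreviate
\[
B=B_y=\{x\in\La\,|\,|x-y|_1\leq\ell\}.
\]

\begin{definition} \label{d3.1}
Let $S\subseteq B\setminus\{y\}$ and $x\in\La$. Let $r_S(x)$ be the minimum, over nearest-neighbor paths in $\La$ from $y$ to $x$, of the number of edges having both endpoints in $S$. (If there is no path, $r_S(x)=\infty$.) We call $S$ \emph{screening} if $r_S(x)>\ell/2$ for all $x\in\La\setminus B$.
\end{definition}

An absorbing potential on a screening set separates $y$ from the outside of $B$. This is an estimate of Combes--Thomas type, which we prove by a flux argument.

\begin{lemma} \label{l3.2}
Let $S$ be screening, $0<\kappa\leq1$, and $W=\chi_S+\kappa\chi_{\{y\}}$. For $z,\tau\in\C_+$, $|\tau|\leq1$, put $G^\tau=(H_\La-\tau W-z)^{-1}$. Then
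\begin{equation} \label{3.1}
\sum_{x\in\La\setminus B}|G^\tau_{yx}|^2\leq\frac{4|\tau|^2}{\kappa(\Im\tau)^2}\,e^{-\ell\Im\tau/(8d)}\,\frac1{\Im z}\sum_{v\in B}\Im G_{vv}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x\notin B$ and set
\[
\psi=G^\tau e_x,\qquad U_k=\{v\in\La\,|\,r_S(v)\leq k\},\qquad Q_k=\sum_{v\in U_k}W(v)|\psi(v)|^2.
\]
For $1\leq k\leq\ell/2$ one has $U_k\subseteq B$, so $(H_\La-\tau W-z)\psi=0$ on $U_k$. Multiplying by $\overline\psi$, summing over $U_k$, and taking imaginary parts gives
\[
(\Im\tau)\,Q_k\leq\sum_{v\in U_k,\ v'\in\La\setminus U_k,\ v\sim v'}|\psi(v)||\psi(v')|.
\]
In this sum $v,v'\in S$, $r_S(v)=k$, and $r_S(v')=k+1$. So the right-hand side is at most $d(Q_{k+1}-Q_{k-1})$. Therefore
\[
Q_{k+1}\geq(1+\Im\tau/d)\,Q_{k-1}\geq e^{\Im\tau/(2d)}Q_{k-1}.
\]
Using $k=1,3,\dots,\ell/2-1$, we obtain
\begin{equation} \label{3.2}
\kappa|\psi(y)|^2\leq Q_0\leq e^{-\ell\Im\tau/(8d)}\|W^{1/2}G^\tau e_x\|^2.
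\end{equation}

If $\phi=G^\tau W^{1/2}f$, then $(\Im\tau)\|W^{1/2}\phi\|^2\leq|(\phi,W^{1/2}f)|$. Hence $\|W^{1/2}G^\tau W^{1/2}\|\leq1/\Im\tau$. The resolvent identity
\[
W^{1/2}G^\tau=(I+\tau W^{1/2}G^\tau W^{1/2})W^{1/2}G
\]
now gives $\|W^{1/2}G^\tau e_x\|\leq2|\tau|(\Im\tau)^{-1}\|\chi_BGe_x\|$. Insert this in \eqref{3.2}, sum over $x$, and use \eqref{2.2}.
\end{proof}

The next lemma is the heart of the matter. It says that the imaginary derivative $i\partial_y$ can be imitated by a \emph{real} change of the law of $\omega_B$.

\begin{lemma} \label{l3.3}
There are constants $c_1,C_1>0$ with the following property. Put $\Gamma=e^{C_1\ell^d}$. For each $y\in\La$ there is a real function $\sigma_y$ of $\omega_B$ with $\langle\sigma_y\rangle_B=0$ and $|\sigma_y|\leq\Gamma$, such that
\begin{equation} \label{3.3}
\big|\langle\sigma_y\tr G(z)^2\rangle_B-i\langle\partial_y\tr G(z)^2\rangle_B\big|\leq Ce^{-c_1\ell}s^{-2}+\Gamma s^{-1}
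\end{equation}
for all $z=E+is$ with $|E|\leq E_0$, $0<s\leq1$, and all values of the potential outside $B$.
\end{lemma}
\begin{proof}
\emph{Step 1. Splitting the density.} Let $h\in(0,1]$ be a small constant, fixed below. Set
\[
p=\lfloor h\ell/(32d)\rfloor,\qquad \kappa=e^{-p/2}.
\]
With the functions of Lemma \ref{l2.4}, define for $S\subseteq B\setminus\{y\}$
\[
q_S(\omega_B)=\rho_\kappa(\omega_y)\prod_{x\in S}\rho_h(\omega_x)\prod_{x\in B\setminus(S\cup\{y\})}(\rho-\rho_h)(\omega_x).
\]
The sum of all $q_S$ equals $\rho_\kappa(\omega_y)\rho_{B\setminus\{y\}}$. Let $q$ be the sum over screening $S$, so that $0\leq q\leq\rho_B$.

Integrating out the variables other than $\omega_y$ makes $S$ a random set. Each site is omitted from it independently, with probability $\int(\rho-\rho_h)\leq Ch$. If $S$ is not screening, there is a self-avoiding path $y,x_1,\dots,x_\ell$ in $B$ at least $\ell/2$ of whose edges have an endpoint outside $S$. Then at least $(\ell/2-1)/2\geq\ell/5$ of the $x_j$ lie outside $S$. This has probability at most $(4d)^\ell(Ch)^{\ell/5}$. We fix $h$ so that this bound is at most $e^{-\ell}$.

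Apply Lemma \ref{l2.3} to $f=1-\rho_\kappa/\rho$, and apply \eqref{2.4} in $\omega_y$ to the terms with non-screening $S$. This gives
\begin{equation} \label{3.4}
\int(\rho_B-q)\,\Im G_{yy}\,d\omega_B\leq C\kappa+\pi Ae^{-\ell},\quad |z|\leq E_0+3.
\end{equation}

\emph{Step 2. Definition of $\sigma_y$.} Let $\varphi(\tau)=(1-\tau^2/h^2)^{p+2}$ and $W_S=\chi_S+\kappa\chi_{\{y\}}$. Define
\[
\sigma_y\rho_B=-\frac1\pi\sum_{S\text{ screening}}\int_0^h\big[(\partial_yq_S)(\omega_B+\tau W_S)-(\partial_yq_S)(\omega_B-\tau W_S)\big]\varphi(\tau)\frac{d\tau}\tau.
\]
Only smooth factors of $q_S$ are translated. By \eqref{2.9}, for $|\tau|\leq h$,
\[
\Big|\frac d{d\tau}(\partial_yq_S)(\omega_B+\tau W_S)\Big|\leq C|B|h^{-1}\kappa^{-1}\rho_B.
\]
Thus $\sigma_y$ is well defined (we set it to zero where $\rho_B=0$), and $|\sigma_y|\leq C2^{|B|}|B|/\kappa$.

Let $\Psi$ be a smooth function of $\omega_B$ with bounded derivatives of all orders. A translation and an integration by parts give
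\begin{equation} \label{3.5}
\langle\sigma_y\Psi\rangle_B=\sum_{S\text{ screening}}\int d\omega_B\,q_S\ \frac1\pi\,\mathrm{p.v.}\!\int_{-h}^h(\partial_y\Psi)(\omega_B-\tau W_S)\,\varphi(\tau)\frac{d\tau}\tau.
\end{equation}
In particular, $\langle\sigma_y\rangle_B=0$.

\emph{Step 3. Sites outside $B$.} Let $T_{\rm out}=\sum_{x\notin B}G_{xx}$ and $T_{\rm in}=\sum_{x\in B}G_{xx}$. For screening $S$, the function
\[
f(\tau)=(\partial_yT_{\rm out})(\omega_B-\tau W_S)=-\sum_{x\notin B}(G^\tau_{yx})^2
\]
is holomorphic for $\Im\tau>-\Im z$. Cauchy's theorem on the upper half-disk of radius $h$ yields
\begin{equation} \label{3.6}
\Big|if(0)-\frac1\pi\,\mathrm{p.v.}\!\int_{-h}^hf(\tau)\varphi(\tau)\frac{d\tau}\tau\Big|\leq\sup_{0<\alpha<\pi}|(f\varphi)(he^{i\alpha})|.
\end{equation}
With $t=\sin\alpha$ one has $|\varphi(he^{i\alpha})|=(2t)^{p+2}$ and $h\ell t/(8d)\geq4pt$. Since $2te^{-4t}\leq e^{-1}$, Lemma \ref{l3.2} bounds the right-hand side of \eqref{3.6} by
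\[
\frac{16e^{-p}}{\kappa\,\Im z}\sum_{v\in B}\Im G_{vv}.
\]
Put
\[
R_1(z)=\langle\sigma_yT_{\rm out}\rangle_B-i\int q\,\partial_yT_{\rm out}\,d\omega_B.
\]
By \eqref{3.5}, \eqref{3.6}, and \eqref{2.4}, $|R_1(z)|\leq C|B|e^{-p/2}/\Im z$.

\emph{Step 4. Conclusion.} One has $\langle\sigma_y\tr G\rangle_B-i\langle\partial_y\tr G\rangle_B=R_1+R_2+R_3$, where
\[
R_2=-i\int(\rho_B-q)\,\partial_y\tr G\,d\omega_B,\qquad R_3=\int(\sigma_y\rho_B+i\partial_yq)\,T_{\rm in}\,d\omega_B.
\]
By \eqref{2.2} and \eqref{3.4}, $|R_2(z)|\leq C(\kappa+e^{-\ell})/\Im z$. Cauchy's estimate on a circle of radius $s/2$ then gives
\[
|R_1'(z)|+|R_2'(z)|\leq Ce^{-c_1\ell}s^{-2}.
\]
Finally, $|\partial_yq|\leq C\kappa^{-1}\rho_B$ and $|\partial_zG_{xx}|\leq\Im G_{xx}/s$. So \eqref{2.4} gives $|R_3'(z)|\leq C2^{|B|}|B|^2/(\kappa s)$. Since $\partial_z\tr G=\tr G^2$, \eqref{3.3} follows for large $C_1$.
\end{proof}

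We can now show that $m_\La$ is almost constant across any single scale.

\begin{theorem} \label{t3.4}
For $|E|\leq E_0$, $0<\eta\leq1$, and $\theta\in\C$ with $0<|\theta|\leq1$,
\begin{equation} \label{3.7}
\cK\big(\theta n\eta^2m_\La'(E+i\eta)\big)\leq|\theta|\,n\eta\,[\ve(|\theta|)+\ve(\eta)].
\end{equation}
\end{theorem}
\begin{proof}
Put $\beta=|\theta|\eta^2$. For $\eta\leq s\leq1$ let
\[
F=F(s,\omega)=\theta\eta^2\tr G(E+is)^2,\qquad \Phi=e^{\Re F}.
\]
By \eqref{2.2} and \eqref{2.5},
\begin{equation} \label{3.8}
|F|\leq\beta\tr|H_\La-E-is|^{-2},\qquad |\partial_yF|\leq2\beta s^{-2}\Im G_{yy},\qquad \partial_sF=-i\sum_y\partial_yF.
\end{equation}
Moreover, changing the potential on one block $B_y$ changes $F$ by at most
\[
b=4(2\ell+1)^d\beta s^{-2}.
\]
We assume for now that $4(2\ell+1)^d|\theta|\leq1$ and $e^\ell\eta\leq1$. In particular, $b\leq1$.

\emph{Step 1. A flow on potentials.} Start with $\omega(0)=\omega$ and give each $y\in\La$ an independent Poisson clock of rate $2\Gamma$. When the clock at $y$ rings, replace the values on $B_y$ by an independent sample from the probability density $(1+\sigma_y/(2\Gamma))\rho_{B_y}$. Call the result at time $u$ $\omega(u)$. We need three properties of this process.

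(a) Given the ringing times, each coordinate of $\omega(u)$ is read either from $\omega(0)$ or from one of the independent samples. Every marginal of a sample has density between $1/2$ and $3/2$ relative to the product law. So the conditional density of $\omega_x(u)$, given the ringing times and the other coordinates, is at most $3\rho$.

(b) Let $\cO_y$ be the event that some clock $y'$ with $B_{y'}\cap B_y\neq\emptyset$ has rung by time $u$. Given the ringing times, and outside $\cO_y$, the vector $\omega_{B_y}(u)$ has density $\rho_{B_y}$ and is independent of the other coordinates.

(c) Inserting one additional ring changes $\omega(u)$ on one block only. Hence it multiplies $\Phi$ by at most $e$. Bound $\chi_{\cO_y}$ by the number of relevant rings and apply Mecke's formula \cite[Theorem 4.1]{LP17}. This gives
\[
\E[\chi_{\cO_y}\Phi]\leq2e\Gamma(4\ell+1)^du\,\E[\Phi].
\]

\emph{Step 2. A differential inequality.} Let $Z(u)=\E[\Phi(\eta+u,\omega(u))]$ and $s=\eta+u$. The generator of the process is bounded. By \eqref{3.8}, $Z'(u)=\sum_y\E[J_y]$, where
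\[
J_y=\langle\sigma_y\Phi\rangle_{B_y}+2\Gamma\big(\langle\Phi\rangle_{B_y}-\Phi\big)-\Phi\Re(i\partial_yF).
\]
Fix $y$, and let $F^0,\Phi^0$ be the values of $F,\Phi$ when $\omega_{B_y}$ is set to zero. Then
\[
\Phi=\Phi^0\big[1+\Re(F-F^0)+O(b^2)\big],\qquad \Phi^0\leq e\Phi.
\]
Outside $\cO_y$, property (b) allows us to replace $J_y$ by its average over $\omega_{B_y}$, and the middle term drops out. Using $\langle\sigma_y\rangle_{B_y}=0$, \eqref{3.8}, and \eqref{2.4}, we find
\[
\langle J_y\rangle_{B_y}=\Phi^0\big[\Re\langle\sigma_yF-i\partial_yF\rangle_{B_y}+O(\Gamma b^2+b\beta s^{-2})\big].
\]
The first term in the bracket is controlled by Lemma \ref{l3.3}.

On $\cO_y$ we use the bound $|J_y|\leq C\Phi^0(\Gamma b+\beta s^{-2}\Im G_{yy})$. By (a) and \eqref{2.4}, its conditional average over $\omega_y$ is at most $C\Gamma b\,\Phi^0$. By (c) and $u\leq s$, this event contributes at most $C\Gamma^2(4\ell+1)^dbs\,Z(u)$.

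Thus there is a constant $C_2$ such that, with $\Gamma_1=e^{C_2\ell^d}\geq4(2\ell+1)^d$,
\[
|Z'(u)|\leq n\beta\big[Ce^{-c_1\ell}s^{-2}+\Gamma_1s^{-1}+\Gamma_1\beta s^{-4}\big]Z(u).
\]
Integrating up to the time $u_1$ at which $s=e^\ell\eta$, we obtain
\begin{equation} \label{3.9}
\ln Z(0)\leq\ln Z(u_1)+|\theta|n\eta\big[Ce^{-c_1\ell}+\Gamma_1\ell\eta+\Gamma_1|\theta|\big].
\end{equation}

\emph{Step 3. The endpoint.} At $s=e^\ell\eta$ the function $g(\lambda)=\beta|\lambda-E-is|^{-2}$ has $\TV(g)\leq2$ and integral $\pi|\theta|\eta e^{-\ell}$. By \eqref{3.8}, (a), and Lemma \ref{l2.2}, applied conditionally on the ringing times,
\[
\ln Z(u_1)\leq C|\theta|n\eta e^{-\ell}.
\]

Let $t=\max(\eta,|\theta|)$. If $t$ is below a small constant, take the largest $\ell\in4\N$, $\ell\geq12$, with $\Gamma_1\ell e^\ell t\leq1$. Our provisional assumptions then hold, and $\ell\geq c[\ln(1/t)]^{1/d}$. So \eqref{3.9} gives \eqref{3.7}. For the remaining $t$, Lemma \ref{l2.2} at $s=\eta$ gives $\ln Z(0)\leq C|\theta|n\eta$, which suffices.
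\end{proof}

Apply Jensen's inequality in \eqref{3.7} and let $\theta\to0$ along each ray. This gives $\eta|\E[m_\La'(E+i\eta)]|\leq\ve(\eta)$. By \eqref{2.6},
\begin{equation} \label{3.10}
\eta\,|m'(E+i\eta)|\leq\ve(\eta),\quad |E|\leq E_0,\ 0<\eta\leq1.
\end{equation}
Because $\ve(s)/s$ is integrable at zero, the bounds for different scales can be added.

\begin{theorem} \label{t3.5}
Let $0<t\leq1/4$ and let $\La$ be a cube of side $L\geq t^{-2}$. Then for $z=E+i\eta$ with $|E|\leq E_0$, $0<\eta\leq1$, and for $|\theta|\leq t^2$,
\begin{equation} \label{3.11}
\cK\big(\theta n\eta\,[m_\La(z)-m(z)]\big)\leq|\theta|\,n\eta\,\ve(t).
\end{equation}
\end{theorem}
\begin{proof}
Let $\eta_0=\max(\eta,t)$ and $z_0=E+i\eta_0$. Write $m_\La(z)-m(z)=X_1+X_2+X_3$, where
\[
X_1=m_\La(z)-m_\La(z_0),\quad X_2=m_\La(z_0)-\E[m_\La(z_0)],\quad X_3=\E[m_\La(z_0)]-m(z).
\]
The term $X_3$ is deterministic, and $|X_3|\leq\ve(t)$ by \eqref{2.6} and \eqref{3.10}. By \eqref{2.5}, changing one site changes $nm_\La(z_0)$ by at most $\pi/\eta_0$. Hence \eqref{2.7} gives
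\[
\cK(2\theta n\eta X_2)\leq C|\theta|^2n\eta^2/\eta_0^2\leq C|\theta|n\eta\,t.
\]

If $\eta\geq t$, then $X_1=0$. Otherwise put $w(s)=\frac12\eta^{1/2}s^{-3/2}$ and $\theta_s=-4i\theta(\eta/s)^{1/2}$. Then $\int_\eta^tw\leq1$, $|\theta_s|\leq t(\eta/s)^{1/2}$, and
\[
2\theta n\eta X_1=\int_\eta^t\theta_s\,ns^2m_\La'(E+is)\,w(s)\,ds.
\]
By \eqref{2.8} and Theorem \ref{t3.4},
\[
\cK(2\theta n\eta X_1)\leq2|\theta|n\eta\int_\eta^t\big[\ve\big(t(\eta/s)^{1/2}\big)+\ve(s)\big]\frac{ds}s\leq|\theta|n\eta\,\ve(t).
\]
Convexity of $\cK$ combines the three bounds.
\end{proof}

This brings us to our principal result.

\begin{theorem} \label{t3.6}
Assume Hypothesis \ref{h2.1}. There is a constant $C=C(d,\rho,E_0)$ such that the following holds for $0<\delta\leq1/2$ and
\[
\gamma=\gamma(\delta)=\exp\big(-C[\ln(1/\delta)]^d\big).
\]
For every cube $\La$ of side $L\geq1/\gamma$ and every interval $I\subseteq[-E_0,E_0]$,
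\begin{equation} \label{3.12}
\PP\big(|N_\La(I)-|\La|\,\nu(I)|>\delta|I||\La|\big)\leq2e^{-\gamma|I||\La|}.
\end{equation}
Moreover, for $|E|\leq E_0$ and $0<\eta\leq1$,
\begin{equation} \label{3.13}
\PP\big(|m_\La(E+i\eta)-m(E+i\eta)|>\delta\big)\leq4e^{-\gamma\eta|\La|}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume $|I|>0$. Let $0<t\leq1/(2E_0)$, $L\geq t^{-2}$, $\eta=t|I|$, and $g=\chi_I-P_\eta*\chi_I$. Then $\TV(|g|)\leq4$ and
\[
\int_\R|g|\leq\int_\R2\min(|v|,|I|)P_\eta(v)\,dv\leq C|I|\,t\ln(2/t).
\]
One has
\[
N_\La(I)-n\nu(I)=\frac n\pi\int_I\Im(m_\La-m)(E+i\eta)\,dE+\tr g(H_\La)-n\int g\,d\nu.
\]
Multiply by $\theta=\pm t^3$, and separate the first two terms by convexity, at the cost of a factor $2$ in each. The first is then the average over $E\in I$ of $\frac{2\theta}{\pi t}\,n\eta\Im(m_\La-m)$. It is controlled by \eqref{2.8} and Theorem \ref{t3.5}. To the second we apply Lemma \ref{l2.2} with $2|\theta||g|$. The last term is deterministic, and $|\int g\,d\nu|\leq A\int|g|$. Altogether,
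\[
\cK\big(\theta[N_\La(I)-n\nu(I)]\big)\leq t^3n|I|\,\ve(t).
\]

Choose $t=\exp(-C'[\ln(1/\delta)]^d)$, with $C'$ so large that $\ve(t)\leq\delta/4$ both here and in \eqref{3.11}. Chebyshev's inequality gives \eqref{3.12} for any $\gamma\leq t^3\delta/4$. Similarly, \eqref{3.13} follows from \eqref{3.11} with $\theta=\pm t^2,\pm it^2$.
\end{proof}

\begin{remark} \label{r3.7}
The exponent in \eqref{3.12} has the optimal order in $|I||\La|$. At large disorder, and at energies with $\nu'(E)>0$, Minami's theorem \cite{Mi96} gives
\[
\lim_{L\to\infty}\PP\big(N_\La([E,E+K/|\La|])=0\big)=e^{-K\nu'(E)},\quad K>0.
\]
We do not claim that the dependence of $\gamma$ on $\delta$ is optimal.
\end{remark}

\section{Applications to Eigenvalue Statistics} \label{s4}

From now on $\La$ runs through a sequence of cubes of side $L=2,3,\dots$.

\medskip
\noindent $\mathbf{(I)}$ {\bf Almost sure convergence and spectral gaps.}

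\begin{corollary} \label{c4.1}
Assume Hypothesis \ref{h2.1} and let $0<\delta\leq1$. There is a $K$ such that, almost surely, for all sufficiently large $L$,
\[
|N_\La(I)-|\La|\,\nu(I)|\leq\delta|I||\La|
\]
simultaneously for all intervals $I\subseteq[-E_0,E_0]$ with $|I|\geq K\ln(|\La|)/|\La|$.
\end{corollary}
\begin{proof}
Use Theorem \ref{t3.6} with $E_0+1$ and $\delta/2$. Cover $[-E_0,E_0]$ by a grid of $O(n)$ half-open intervals of length $h=4\ln(n)/(\gamma n)$. Each violates the bound with $\delta/2$ with probability at most $2n^{-4}$. By the Borel--Cantelli lemma, none does for large $L$.

Every $I$ lies between two unions of grid intervals whose lengths differ from $|I|$ by at most $2h$. Hence
\[
|N_\La(I)-n\nu(I)|\leq\tfrac\delta2\,n(|I|+2h)+2Anh.
\]
For large $K$ this is at most $\delta n|I|$.
\end{proof}

Suppose $\widetilde H$ is a second operator satisfying Hypothesis \ref{h2.1}, for instance the same model with another coupling constant. Then
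\[
\xi(\lambda;H_\La,\widetilde H_\La)=\widetilde N_\La((-\infty,\lambda])-N_\La((-\infty,\lambda]).
\]
By Corollary \ref{c4.1}, the difference quotients of $|\La|^{-1}\xi(\,\cdot\,;H_\La,\widetilde H_\La)$ almost surely approach those of the spectral shift density. The convergence is locally uniform, on all scales much larger than $\ln(|\La|)/|\La|$.

\begin{corollary} \label{c4.2}
Assume Hypothesis \ref{h2.1}, and suppose that $\rho$ is bounded away from zero on $[w_-,w_+]$, $w_-<w_+$. Let $J\subset(w_--2d,w_++2d)$ be a compact interval. There is a $K$ such that, almost surely, for all sufficiently large $L$, every subinterval of $J$ of length $K\ln(|\La|)/|\La|$ contains an eigenvalue of $H_\La$.
\end{corollary}
\begin{proof}
Under these assumptions, \cite[Theorem 1]{HM08} provides $c_J>0$ such that $\nu'\geq c_J$ a.e.\ on $J$. Apply Corollary \ref{c4.1} with $\delta<c_J$.
\end{proof}

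\medskip
\noindent $\mathbf{(II)}$ {\bf Rigidity in the absolutely continuous spectrum.}

A Poisson process of intensity $n\nu'(E)$ would give the variance $\pi n\nu'(E)/\eta$ to $\tr G(E+i\eta)$. Extended states are expected to produce a more rigid spectrum; see \cite{CKL96} and \cite{AW15}. We prove this when Lloyd's identity can replace Lemma \ref{l3.3}. In this part, the following assumption takes the place of Hypothesis \ref{h2.1}\,$(i)$.

\begin{hypothesis} \label{h4.3}
The $\omega_x$ are independent with density $\rho=\mu*P_a$, where $a>0$ and $\mu$ is an arbitrary probability measure.
\end{hypothesis}

\begin{theorem} \label{t4.4}
Assume Hypothesis \ref{h4.3}.\\
$(i)$ For all $z=E+i\eta\in\C_+$,
\[
\frac\eta{|\La|}\Var(\tr G(z))\leq\E[\Im m_\La(z)]+\frac{\pi^2\eta}{2a^2}.
\]
$(ii)$ If $H$ almost surely has purely absolutely continuous spectrum in an open interval $J$, then for a.e.\ $E\in J$,
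\[
\lim_{\eta\downarrow0}\,\limsup_{L\to\infty}\,\frac\eta{|\La|}\Var\big(\tr G(E+i\eta)\big)=0.
\]
\end{theorem}
\begin{proof}
Let $\omega_x(u)$, $0\leq u\leq a$, be independent Cauchy processes with initial law $\mu$ and L\'evy measure $dv/(\pi v^2)$. Then $\omega_x(a)$ has density $\rho$. Put $s=\eta+a-u$, and let $M_u$ be $\tr G(E+is)$ for the potential $\omega(u)$.

The resolvent is bounded and holomorphic in each $\omega_x$ in the lower half-plane. So Poisson's formula shows that $M_u$ is a bounded martingale. Let $\Delta_x^vM_u$ be the change in $M_u$ when $v$ is added to $\omega_x(u)$. By It\^o's formula,
\[
\Var M_a=\Var M_0+\int_0^aD(u)\,du,\qquad D(u)=\sum_x\E\int_\R|\Delta_x^vM_u|^2\frac{dv}{\pi v^2}.
\]
By \eqref{2.5} and \eqref{2.7}, $\Var M_0\leq\pi^2n/(2a^2)$. By \eqref{2.3}, with all quantities evaluated at $E+is$,
\[
\int_\R|\Delta_x^vM_u|^2\frac{dv}{\pi v^2}=\frac{|\Sigma_x'|^2}{|\omega_x-\Sigma_x|^2\,\Im\Sigma_x}=\frac{k_x^2\,\Im G_{xx}}{s^2},\qquad k_x=\frac{s|\Sigma_x'|}{\Im\Sigma_x}.
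\]
Here $k_x\leq1$, since $\Sigma_x$ is a Herglotz function. Therefore
\begin{equation} \label{4.1}
D(u)\leq s^{-2}\,\E[\Im M_u]=s^{-2}\,n\,\E[\Im m_\La(z)].
\end{equation}
Integration in $u$ proves $(i)$.

For $(ii)$, note that $\Delta_x^vM_u$ is a conditional expectation of $\Delta_x^vM_a$. Hence $D(u)\leq D(a)$. Use this for $s\leq K\eta$, and use \eqref{4.1} together with $\E[\Im m_\La]\leq1/a$ for $s>K\eta$. Then
\begin{equation} \label{4.2}
\frac\eta n\Var(\tr G(z))\leq\frac Kn\sum_x\E[k_x^2\Im G_{xx}]+\frac1{aK}+\frac{\pi^2\eta}{2a^2},\quad K\geq1,
\end{equation}
where the sum is evaluated at $z$ for the original potential.

Let $\widehat\rho$ be the Poisson extension of $\rho$. It is bounded and continuous on the closed upper half-plane. By translation invariance, strong resolvent convergence, and bounded convergence, $n^{-1}\sum_x\E[k_x^2\Im G_{xx}]$ tends, as $L\to\infty$, to
\[
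Y(z)=\pi\,\E\big[k_0^2\,\widehat\rho(\Sigma_0(z))\big].
\]
Here $\Sigma_0$ and $k_0$ now refer to $H$.

For a.e.\ $E$, the function $\Sigma_0$ almost surely has a finite nontangential limit $\Sigma(E)$. By Cauchy's estimate, $\eta\Sigma_0'(E+i\eta)\to0$. Thus $k_0\to0$ on the event $\Im\Sigma(E)>0$, and
\begin{equation} \label{4.3}
\limsup_{\eta\downarrow0}Y(E+i\eta)\leq\pi\,\E\big[\rho(\Sigma(E))\,\chi_{\{\Im\Sigma(E)=0\}}\big].
\end{equation}

On the other hand, $\nu'(E)=\E[\widehat\rho(\Sigma(E))]$ for a.e.\ $E$. The mean density of the absolutely continuous part of the spectral measure of $e_0$ is
\[
\pi^{-1}\E\big[\Im(\omega_0-\Sigma(E))^{-1}\big]=\E\big[\widehat\rho(\Sigma(E))\,\chi_{\{\Im\Sigma(E)>0\}}\big].
\]
By assumption these two densities agree a.e.\ on $J$. So the right-hand side of \eqref{4.3} vanishes there. Let $L\to\infty$, $\eta\downarrow0$, and $K\to\infty$ in \eqref{4.2}, in this order.
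\end{proof}

\medskip
\noindent $\mathbf{(III)}$ {\bf Open extensions.}

We have not proved Theorem \ref{t4.4} for the uniform distribution, to which \cite{OA26} applies. The error $e^{-c_1\ell}$ in Lemma \ref{l3.3} is small enough for deviations of order $|I||\La|$, but our argument does not control it at the level of variances. We also leave open the analog of Theorem \ref{t3.6} in $L^2(\R^d)$. There \eqref{2.5} fails for $d\geq2$, as the examples in \cite{Ki87} show.

\end{document}
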